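\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}{Fact}
\newtheorem{puzzle}{Puzzle}

\DeclareMathOperator{\Cert}{C}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\Win}{Win}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SBPdt}{\mathrm{SBP}^{\mathrm{dt}}}
\newcommand{\SBPcc}{\mathrm{SBP}^{\mathrm{cc}}}
\newcommand{\CIS}{\mathrm{CIS}}

\title{Unambiguous DNFs: Corruption and Sharp Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negating an unambiguous $k$-DNF is known to require width $\Omega(k^2)$ in the worst case. We show that near-quadratic width can be needed even to give slight statistical evidence that the formula is false: there are distributions on its $0$-inputs and $1$-inputs such that every conjunction of width $o(k^2/\log k)$ is at least $0.99$ times as likely under the second as under the first. This yields a near-optimal corruption bound for clique vs.\ independent set. We also show that the largest CNF width of an unambiguous $k$-DNF with $m$ terms is $(1+o(1))\,k\log_2(m/k)$ whenever $\omega(k)\le m\le 2^{o(k)}$, and we give an explicit unambiguous $k$-DNF of CNF width at least $k^2/12$.
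\end{abstract}

\section{Three refinements}

Call a DNF \emph{unambiguous} if no input satisfies two of its terms. Equivalently, any two terms \emph{conflict}: some variable is positive in one and negative in the other. A $k$-DNF has at most $k$ literals per term, so an unambiguous one has at most $2^k$ terms. A \emph{$0$-certificate} for $x\in f^{-1}(0)$ is a set of variables whose values in $x$ force $f=0$. Let $\Cert_0(f)$ be the least $w$ such that every $0$-input has a certificate of size at most $w$; this is the CNF width of $f$.

Write $W(k,m)$ for the maximum of $\Cert_0(f)$ over unambiguous $k$-DNFs with at most $m$ terms, and put $W(k)=W(k,2^k)$. Logarithms are to base $2$. Two standard greedy arguments (cf.~\cite{Yan91,Goo15}), recalled in Section~\ref{sec:upper}, give the following.

\begin{fact}\label{fact}
$W(k)\le k(k+1)/2$, and $W(k,m)\le k\log(m/k)+2k$ for all $m\ge k$.
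\end{fact}

The main theorem of Balodis, Ben-David, G\"o\"os, Jain and Kothari~\cite{BBGJK} is that $W(k)\ge\tilde\Omega(k^2)$, where the tilde hides polylogarithmic factors. Pabbaraju~\cite{Pab26} recently removed these factors. We study three ways in which the bound $W(k)=\Omega(k^2)$ can still be strengthened.

\subsection{First refinement: evidence in place of proof}

A certificate is a conjunction that accepts no $1$-input at all. Suppose we ask only for a conjunction that is a little less likely on $1$-inputs than on $0$-inputs. For non-constant $f$ and $\eps\in(0,1)$, define the \emph{corruption width} $\corr_\eps(f)$ as the largest $w$ for which there are distributions $\mu_0$ on $f^{-1}(0)$ and $\mu_1$ on $f^{-1}(1)$ with
\begin{equation}\label{eq:corr}
\mu_1(C)\ \ge\ (1-\eps)\,\mu_0(C)\qquad\text{for every conjunction $C$ of width at most $w$.}
\end{equation}
Here $\mu(C)$ is the measure of the inputs satisfying $C$. This is the query analogue of the corruption bound in communication complexity. Any certificate for an input in the support of $\mu_0$ violates~\eqref{eq:corr}, so $\corr_\eps(f)<\Cert_0(f)$.

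\begin{puzzle}\label{p1}
Can an unambiguous $k$-DNF have corruption width $\tilde\Omega(k^2)$?
\end{puzzle}

The lower bounds of~\cite{BBGJK,Pab26} each use a single hard $0$-input, and no such argument can solve Puzzle~\ref{p1}. Indeed, Ben-David, Hatami and Tal~\cite{BHT17} showed that any fixed $0$-input can be distinguished from all $1$-inputs with $O(k)$ random queries. A variant of Pabbaraju's function can even be \emph{computed} with $O(k)$ random queries~\cite{AIK26}.

\subsection{Second refinement: the number of terms}

The second bound in Fact~\ref{fact} spends $k$ queries to halve the number of surviving terms. It explains why quadratic separations use exponentially many terms.

\begin{puzzle}\label{p2}
Is halving optimal, including its leading constant?
\end{puzzle}

\subsection{Third refinement: the constant}

Pabbaraju's formula is obtained by the probabilistic method. The version of Ambainis, Iraids and Kokainis~\cite{AIK26}, also probabilistic, has width at most $9n$ and CNF width at least $n^2/2$. This gives $W(k)\ge(1/162-o(1))k^2$.

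\begin{puzzle}\label{p3}
How large is $W(k)/k^2$, and what can an explicit formula achieve?
\end{puzzle}

\section{Our contributions}

Our main result solves Puzzle~\ref{p1}. It is optimal up to one logarithmic factor.

\begin{theorem}\label{thm:corr}
Fix $\eps\in(0,1)$. For all large $k$ there is an unambiguous $k$-DNF $f$ on $O(k^3)$ variables with $\corr_\eps(f)\ge\Omega(k^2/\log k)$.
\end{theorem}

The answer to Puzzle~\ref{p2} is yes, from linear size up to small exponential size.

\begin{theorem}\label{thm:size}
For every $\eps>0$ there is a $\delta>0$ such that, whenever $k/\delta\le m\le2^{\delta k}$,
\[
(1-\eps)\,k\log(m/k)\ \le\ W(k,m)\ \le\ (1+\eps)\,k\log(m/k).
\]
\end{theorem}

The top of this range recovers $W(k)=\Omega(k^2)$. The range cannot extend to $m=2^k$, by the first bound in Fact~\ref{fact}. There we have a partial answer to Puzzle~\ref{p3}.

\begin{theorem}\label{thm:const}
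$k(k+5)/12\le W(k)\le0.48k^2+O(k)$. The lower bound holds for every $k\ge1$ and is witnessed by an explicit formula.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Reference & CNF width & Randomised queries & Corruption width\\
\midrule
G\"o\"os \cite{Goo15} & $\Omega(k^{1.12})$\\
Ben-David et al.\ \cite{BHT17} & $\Omega(k^{1.22})$\\
G\"o\"os et al.\ \cite{GJPW18} & & $\tilde\Omega(k^2)$\\
Balodis et al.\ \cite{BBGJK} & $\Omega(k^2/\log^6k)$\\
Pabbaraju \cite{Pab26} & $\Omega(k^2)$\\
Ambainis et al.\ \cite{AIK26} & $(1/162-o(1))k^2$\\
\midrule
This work & $k^2/12$ & $\Omega(k^2/\log k)$ & $\Omega(k^2/\log k)$\\
\bottomrule
\end{tabular}
\caption{Lower bounds attained by unambiguous $k$-DNFs. All three measures are $O(k^2)$.}
\end{table}

We do not determine the constant in Theorem~\ref{thm:const}, and we do not know whether the logarithm in Theorem~\ref{thm:corr} is necessary. Also, \eqref{eq:corr} concerns one conjunction at a time. We leave open whether some unambiguous $k$-DNF is hard to \emph{approximate} by CNFs of near-quadratic width.

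\subsection{Applications: small bounded-error computation}

Let $\SBPdt(g)$ be the least depth of a randomised decision tree that, for some $\alpha>0$, accepts each $1$-input of $g$ with probability at least $\alpha$ and each $0$-input with probability at most $\alpha/2$. This model contains both nondeterministic and bounded-error decision trees. Its communication analogue $\SBPcc$ charges for the bits sent plus $\log(1/\alpha)$, and is characterised by the corruption bound~\cite{GW16}.

\begin{corollary}\label{cor:dt}
There are unambiguous $k$-DNFs $f$ with $\SBPdt(\neg f)\ge\Omega(k^2/\log k)$.
\end{corollary}

In Yannakakis's problem $\CIS_G$~\cite{Yan91}, one party holds a clique of $G$, the other holds an independent set, and the output is $1$ if the two sets meet. It has a deterministic protocol of cost $O(\log^2n)$ on $n$-vertex graphs.

\begin{corollary}\label{cor:cc}
For infinitely many $n$ there is an $n$-vertex graph $G$ with $\SBPcc(\neg\CIS_G)\ge\tilde\Omega(\log^2n)$.
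\end{corollary}

Up to powers of $\log\log n$, this one bound implies both the conondeterministic lower bound of~\cite{BBGJK,Pab26} and the randomised lower bound of~\cite{GJPW18}.

\paragraph{Other related work.}
All our formulas group their terms by ``player'' and create a conflict between each pair of players. Deciding that conflict by whoever has the first $1$ is Pabbaraju's idea~\cite{Pab26}. We replace his random orderings by private variables and a common budget. Lists attached to pairs also appear in work of Ben-David and Kothari~\cite{BK26}. Theorem~\ref{thm:corr} further builds on the pointer function of G\"o\"os, Pitassi and Watson~\cite{GPW18}, in which a flawless column points to a flaw in every other column. We store the pointers using the coset encoding of Ozarow and Wyner~\cite{OW84}. The main new ingredient is Lemma~\ref{lem:board}. Theorem~\ref{thm:size} uses random tournaments in the manner of Erd\H{o}s~\cite{Erd63}.

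\section{Explicit lower bound for Puzzle~\ref{p3}}\label{sec:race}

We begin with the simplest construction, since its gadget is reused in Section~\ref{sec:corr}. There are $n\ge2$ players. Each pair $i<j$ has its own string of $2\ell$ variables, called a \emph{race}, in which $i$ owns the odd positions and $j$ the even ones. For $i\ne j$ and $t\in[\ell]$, let $\Win(i,j,t)$ be the conjunction saying that the first $1$ in their race is at the $t$-th position owned by $i$. We call $t$ the \emph{time}. This conjunction has width $2t-1$ if $i<j$, and $2t$ otherwise. Any two such conjunctions for the same race conflict.

Take $\ell=k$, and let $f$ be the disjunction of all terms
\[
\textstyle\bigwedge_{j\ne i}\Win(i,j,t_j)
\]
that have width at most $k$. Two terms of the same player conflict in a race where their times differ. Terms of different players conflict in the race between those players. So $f$ is unambiguous.

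\begin{claim}
$\Cert_0(f)\ge n(2k+5-3n)/4$.
\end{claim}
\begin{proof}
Let $H$ be a certificate for the all-zero input. It must contain a positive variable of every term. Suppose $H$ contains $h_{ij}$ positions owned by $i$ in the race with $j$, and let $h_i=\sum_jh_{ij}$. In each race, let player $i$ use its first position outside $H$, which has time at most $h_{ij}+1$. If $(n-1)+(i-1)+2h_i\le k$, these choices form a term of $f$ with no positive variable in $H$. Hence $2h_i\ge k-n-i+3$ for every $i$. Summing over $i\in[n]$ gives the claim.
\end{proof}

Choose $n$ with $k+3\le3n\le k+5$. Then $3n(2k+5-3n)\ge k(k+5)$, which proves the lower bound in Theorem~\ref{thm:const}.

\section{Near-quadratic solution to Puzzle~\ref{p1}}\label{sec:corr}

\paragraph{Overview.}
Races alone do not suffice, because a few random samples reveal that a player is winning nothing. We therefore give each player a \emph{board} that can carry hidden flaws, each labelled by an opponent. A flaw labelled $j$ obliges its owner to win the race against $j$. Under $\mu_0$, all flaws are present and no race is won. Under $\mu_1$, the winner usually has no flaws and runs no races, so sampling sees no difference.

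A conjunction, however, can simply guess a flaw. To defeat this, the winner occasionally has flaws for a few opponents, but in very many copies. The multiplicity compensates for the rarity of the event. The next lemma makes this precise. We use it in Section~\ref{sec:use} and prove it in Section~\ref{sec:boards}. Implied constants in this section may depend on $\eps$.

\begin{lemma}[Boards]\label{lem:board}
Fix $\eps\in(0,1)$, let $n$ be large, and put $h=\lceil n\log n\rceil$. There is a $B=O(n\log n)$ and, for each $j\in[n]$, a list of $n^{O(1)}$ conjunctions of width $O(\log n)$ on $\{0,1\}^B$, called \emph{$j$-patterns}, with the following property. Let $Z(x)$ be the set of $j$ such that $x$ satisfies some $j$-pattern. Then there are a probability distribution $\beta_0$ and a nonnegative measure $\beta_1$ on $\{0,1\}^B$ such that
\begin{enumerate}
\item[(i)] $Z(x)=[n]$ for every $x$ in the support of $\beta_0$;
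\item[(ii)] $\beta_1(C)\ge\beta_0(C)$ for every conjunction $C$ of width at most $h$;
\item[(iii)] $\kappa:=\sum_x\beta_1(x)\,2^{|Z(x)|}\le1+\eps$.
\end{enumerate}
\end{lemma}

\subsection{Corruption from boards (Proof of Theorem~\ref{thm:corr})}\label{sec:use}

Take $n$ players, with races of length $2\ell$ for $\ell=2(h+n)$. Besides its race positions, player $i$ owns a board $x^i\in\{0,1\}^B$ and a \emph{sheet} $s^i$.

The sheet encodes a message of $O(n\log n)$ bits that names one $i$-pattern for each $j\ne i$. We allow a pattern to have several names, so that every message is meaningful. The message is $Gs^i$ over $\F_2$, where the rows of $G$ form a basis of a binary linear code of distance greater than $h$. By the Gilbert--Varshamov bound, sheets of length $O(n\log n)$ suffice. No nonzero vector of weight at most $h$ lies in the row space of $G$. Therefore any $h$ bits of a random sheet with a prescribed message are jointly uniform.

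A term of $f$ is specified by a player $i$, values for $x^i$ and $s^i$, and times $t_j\ge1$ for $j\in Z(x^i)\setminus\{i\}$ with $\sum_jt_j\le\ell$. It asserts that
\begin{itemize}
\item the board and sheet of player $i$ have the specified values;
\item for each $j\ne i$, the board $x^j$ satisfies the $i$-pattern that $s^i$ names for $j$;
\item $\Win(i,j,t_j)$ holds for each $j\in Z(x^i)\setminus\{i\}$.
\end{itemize}
The width is $O(n\log n)$ and the number of variables is $O(n^3\log n)$.

\begin{claim}
This DNF is unambiguous.
\end{claim}
\begin{proof}
Two terms of the same player differ in the board, the sheet or a time, and so they conflict. If an input satisfies terms of players $i\ne j$, then the second condition gives $i\in Z(x^j)$ and $j\in Z(x^i)$. By the third condition both players win their common race, which is impossible.
\end{proof}

Under $\mu_0$, the boards are drawn from $\beta_0$ and the sheets are uniform, all independently, and all race variables are $0$. By (i), every player needs to win a race, so $\mu_0$ is supported on $f^{-1}(0)$.

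For each $i$, define a measure $\nu_i$ of total mass $\kappa$ as follows. Draw the boards and sheets of the other players as in $\mu_0$. Let $s^i$ be a uniformly random sheet for a canonical message naming, for each $j\ne i$, an $i$-pattern satisfied by $x^j$. Independently, give each board $x^i$ the weight $\beta_1(x^i)2^{|Z(x^i)|}$. Given $x^i$, choose the times $t_j$ uniformly among all allowed vectors. Set the corresponding positions of player $i$ to $1$ and all other race variables to $0$. Then $\nu_i$ is supported on $f^{-1}(1)$.

\begin{claim}\label{cl:player}
If a conjunction $C$ reads at most $h$ variables owned by player $i$, then $\nu_i(C)\ge\mu_0(C)$.
\end{claim}
\begin{proof}
We may assume that all race literals in $C$ are negative, as otherwise $\mu_0(C)=0$. Let $C'$ be the part of $C$ on $x^i$, and let $C''$ be its part on the other boards and on all the sheets. Since $C$ reads at most $h$ bits of $s^i$, the conjunction $C''$ has the same probability $p$ in both experiments. In particular $\mu_0(C)=p\,\beta_0(C')$.

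Fix $x^i$ and let $z=|Z(x^i)\setminus\{i\}|$. There are $\binom{\ell}{z}$ allowed time vectors, and at least $\binom{\ell-h}{z}$ of them use no position read by $C$. To see this, take any positive integers $u_j$ with sum at most $\ell-h$, and let $t_j$ be the $u_j$-th time in the race with $j$ whose position is unread. So the race literals of $C$ hold with probability at least $((\ell-h-z)/\ell)^z\ge2^{-z}$. The factor $2^{|Z(x^i)|}$ cancels this loss, and (ii) gives $\nu_i(C)\ge p\,\beta_1(C')\ge p\,\beta_0(C')$.
\end{proof}

Let $\mu_1=\frac1{n\kappa}\sum_i\nu_i$; note that $\kappa\ge1$ by (ii) for the empty conjunction. If $C$ has width at most $\eps nh$, then Claim~\ref{cl:player} applies to at least $(1-\eps)n$ players. Thus
\[
\mu_1(C)\ \ge\ \frac{1-\eps}{1+\eps}\,\mu_0(C)\ \ge\ (1-2\eps)\,\mu_0(C).
\]
Given $k$, we can take $n=\Theta(k/\log k)$, and then $nh=\Theta(k^2/\log k)$. Replacing $\eps$ by $\eps/2$ proves Theorem~\ref{thm:corr}.

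\subsection{Existence of boards (Proof of Lemma~\ref{lem:board})}\label{sec:boards}

A pattern will be a codeword written along a walk in an expander.

\paragraph{Parameters.}
Let $\lambda=2^{-33}$. There is an absolute constant $d$, a power of two, such that for every perfect square $v$ there is a $d$-regular multigraph on $v$ vertices whose normalised adjacency matrix $A$ has all nontrivial eigenvalues in $[-\lambda,\lambda]$. For example, take a fixed power of the Margulis--Gabber--Galil graph~\cite[\S8]{HLW06}. We view it as a digraph with $L=dv$ arcs, in which $d$ arcs enter and $d$ arcs leave each vertex.

Let $K\ge16d/\lambda$ be a sufficiently large constant depending on $\eps$, and choose $v$ so that $Kn\le L\le2Kn$. Let $c$ be the least multiple of $8$ that is at least $\log L$, and let $q=64d^2$. Then
\begin{equation}\label{eq:h}
h\ \le\ \lambda cv/8.
\end{equation}
Fix a subspace $\Gamma\subseteq\F_q^c$ of dimension at most $c/2$ such that any $c/4$ coordinates of a random element are jointly uniform. One may take the row space of a $(c/2)\times c$ matrix in which every $c/4$ columns are independent. Its columns can be chosen greedily because $2^cq^{c/4}<q^{c/2}$.

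\paragraph{Patterns.}
A board has one \emph{cell} $(l,e)$ for each row $l\in[c]$ and each arc $e$. A cell holds an element of $\F_q$ in $\log q$ bits, so $B=cL\log q=O(n\log n)$. A \emph{walk} is a head-to-tail sequence of arcs $e_1,\dots,e_c$, and it occupies the cells $(l,e_l)$. There are $Ld^{c-1}$ walks.

Let $\sigma_1,\dots,\sigma_n\in\F_q^c$ be shifts, to be chosen at the end. A $j$-pattern asserts that a given walk spells a given word of $\sigma_j+\Gamma$. There are $n^{O(1)}$ of these, each of width $O(\log n)$.

\paragraph{Measures.}
For each $l\in[c-1]$ and each vertex $u$, the \emph{switch} $(l,u)$ independently picks a uniformly random bijection from the arcs entering $u$ in row $l$ to the arcs leaving $u$ in row $l+1$. Following the switches partitions the cells into $L$ walks, which we call \emph{threads}. We then label some threads and fill all threads independently. A thread labelled $j$ receives a uniform word of $\sigma_j+\Gamma$, and an unlabelled thread receives a uniform word of $\F_q^c$. Different labelling rules give different distributions on boards:
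\begin{itemize}
\item $\beta_0$: the labels $1,\dots,n$ go to $n$ distinct uniformly random threads.
\item $\alpha_J$, for $\emptyset\ne J\subseteq[n]$: each thread independently stays unlabelled with probability $1/2$, and otherwise gets a uniform label from $J$.
\item $\alpha_\emptyset$: no thread is labelled.
\end{itemize}
Property (i) is immediate. We define
\[
\beta_1\ =\ \sum_{J\subseteq[n]}w_{|J|}\,\alpha_J,\qquad\text{where }w_0=1\text{ and }w_r=(8dr/L)^r.
\]

To prove (ii), fix a conjunction $C$ of width at most $h$, and let $S$ be the set of cells it touches. Call a walk \emph{exposed} if more than $c/4$ of its cells lie in $S$.

\begin{claim}\label{cl:walks}
At most an $8^{-c}$ fraction of all walks are exposed.
\end{claim}
\begin{proof}
This is the standard expander-walk estimate. Let $U_l$ be the set of tails of the arcs $e$ with $(l,e)\in S$. Call row $l$ \emph{light} if $|U_l|\le\lambda v$. By~\eqref{eq:h}, all but at most $c/8$ rows are light. So an exposed walk has the tail of $e_l$ in $U_l$ for at least $p=c/8$ light rows $l$.

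Fix light rows $l_1<\dots<l_p$, and let $P_a$ be the coordinate projection onto $U_{l_a}$. For $t\ge1$, splitting $A^t$ into its action on the constant vectors and on their orthogonal complement gives $\|P_aA^tP_{a+1}\|\le\lambda+\lambda^t\le2\lambda$. Hence a random walk meets all $p$ sets with probability
\[
\tfrac1v\,\mathbf 1^{\mathsf T}P_1A^{l_2-l_1}P_2\cdots A^{l_p-l_{p-1}}P_p\mathbf 1\ \le\ \lambda(2\lambda)^{p-1}\ \le\ 2^{-4c}.
\]
There are at most $2^c$ choices of rows.
\end{proof}

\begin{claim}\label{cl:others}
Let $\Pi$ be a set of $r$ pairwise cell-disjoint walks. Conditioned on all of them being threads, the number $X$ of exposed threads outside $\Pi$ satisfies $\E[X]\le1+r\log d$.
\end{claim}
\begin{proof}
After conditioning, the switches remain independent. A switch used by $a$ walks of $\Pi$ is a uniform bijection on its remaining $d-a$ arcs. Call it \emph{crowded} if $a>d/2$.

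A crowded switch carries fewer threads outside $\Pi$ than inside $\Pi$. So the threads outside $\Pi$ make at most $rc$ passes through crowded switches in total. At most $r\log d$ of them can pass through $c/\log d$ or more crowded switches.

Now consider a walk that is cell-disjoint from $\Pi$ and passes through fewer than $c/\log d$ crowded switches. It is a thread with probability at most $(2/d)^{c-1}d^{c/\log d}\le4^cd^{-(c-1)}$. By Claim~\ref{cl:walks}, the expected number of exposed threads of this kind is at most
\[
Ld^{c-1}\cdot8^{-c}\cdot4^cd^{-(c-1)}\ =\ L2^{-c}\ \le\ 1.\qedhere
\]
\end{proof}

\begin{claim}
For every choice of shifts, $\beta_1(C)\ge\beta_0(C)$.
\end{claim}
\begin{proof}
The \emph{trace} of an experiment is the set of exposed labelled threads, together with their labels. Any other thread is uniform on its cells in $S$, whether or not it is labelled. Consequently, given the threads and labels, the probability of $C$ is a function $p(\tau)$ of the trace $\tau$ alone. This function is the same for $\beta_0$ and for every $\alpha_J$.

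Let $\tau$ be a trace that can occur under $\beta_0$. It consists of a set $\Pi$ of $r$ walks with distinct labels. Let $J$ be the set of these labels. We show that
\begin{equation}\label{eq:trace}
\Pr\nolimits_{\beta_0}[\tau]\ \le\ w_r\Pr\nolimits_{\alpha_J}[\tau].
\end{equation}
For $r=0$ the right side is $1$. For $r\ge1$, let $\rho$ be the probability that all walks in $\Pi$ are threads. Since $r\le n\le L/2$,
\[
\Pr\nolimits_{\beta_0}[\tau]\ \le\ \frac{\rho}{L(L-1)\cdots(L-r+1)}\ \le\ \rho\,(2/L)^r.
\]
Under $\alpha_J$, the trace is $\tau$ exactly when the walks in $\Pi$ are threads, they receive the right labels, and the $X$ other exposed threads are unlabelled. By Jensen's inequality and Claim~\ref{cl:others},
\[
\Pr\nolimits_{\alpha_J}[\tau]\ =\ \rho\,(2r)^{-r}\,\E[2^{-X}]\ \ge\ \frac{\rho\,(2r)^{-r}}{2d^r}\ \ge\ \rho\,(4dr)^{-r}.
\]
This proves~\eqref{eq:trace}. Multiplying by $p(\tau)$ and summing over $\tau$ gives $\beta_0(C)\le\sum_Jw_{|J|}\alpha_J(C)$.
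\end{proof}

It remains to control the labels that appear on a board by accident.

\begin{claim}
Some choice of shifts satisfies (iii).
\end{claim}
\begin{proof}
Choose the shifts uniformly and independently. The distribution $\alpha_J$ depends only on the shifts $\sigma_j$ with $j\in J$. Given these and a board $x\sim\alpha_J$, the events $j\in Z(x)$ for $j\notin J$ are independent. By a union bound over walks, each has probability at most $Ld^cq^{-c/2}=L8^{-c}\le1/L$. So the expectation of $2^{|Z(x)|}$ is at most $2^{|J|}(1+1/L)^n\le2^{|J|}e^{1/K}$. Using $\binom nr\le(en/r)^r$, we get
\[
\E[\kappa]\ \le\ e^{1/K}\sum_{r=0}^n\binom nr2^rw_r\ \le\ e^{1/K}\sum_{r\ge0}\Big(\frac{16ed}{K}\Big)^r.
\]
This is at most $1+\eps$ when $K$ is large enough.
\end{proof}

\section{Sharp solution to Puzzle~\ref{p2}}\label{sec:size}

The upper bound in Theorem~\ref{thm:size} follows from Fact~\ref{fact}. For the lower bound we need nearly $k$ players, so a term can afford only about one literal per opponent. We also need each query to eliminate only about half of a player's terms. A random tournament has both properties until it is queried heavily, and we fall back on a race when that happens.

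Fix $\eps\in(0,1/10)$. For a vertex $u$ of a tournament, let $N(u)$ consist of $u$ and all vertices that beat $u$.

\begin{lemma}\label{lem:tour}
For all large $r$ there is a tournament on $M=4^r$ vertices such that every set $A$ of at most $r$ vertices is disjoint from $N(u)$ for at least $2^{-(1+\eps)|A|}M$ vertices $u$. Moreover, some set $D$ of at most $2r+1$ vertices meets every $N(u)$.
\end{lemma}
\begin{proof}
Orient the edges at random. For $A\ne\emptyset$, the number of suitable $u$ is binomial with mean $(M-|A|)2^{-|A|}\ge2^{r-1}$. By the Chernoff bound, it falls below $2^{-\eps-|A|}M$ with probability $\exp(-\Omega_\eps(2^r))$. There are at most $4^{r^2}$ such sets $A$, so a union bound applies. To build $D$, repeatedly take a remaining vertex that beats at least half of the other remaining vertices, and delete it along with those it beats.
\end{proof}

Fix such an $r$ with $2^{-r}\le\eps^2/4$. Let $h$ be a large integer and put $s=\lceil h/\eps\rceil$.

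\subsection{The formula}

A \emph{block} is a pair of strings $(a,b)\in\{0,1\}^M\times\{0,1\}^h$. A \emph{move} has an \emph{own part}, which is a conjunction on the player's block $(a,b)$, and a \emph{demand}, which is a conjunction on an opponent's block $(a',b')$. It also has a \emph{price}.
\begin{center}
\begin{tabular}{llll}
\toprule
Move & Own part & Demand & Price\\
\midrule
regular, $u\in[M]$ & $a$ is the indicator of $N(u)$ & $a'_u=0$ & $0$\\
reserve, $t\in[h]$ & $a=0^M$, $b$ begins with $0^{t-1}1$ & $a'|_D=0$, $b'$ begins with $0^t$ & $r+t$\\
\bottomrule
\end{tabular}
\end{center}
The own parts of distinct moves conflict, since the sets $N(u)$ are distinct and nonempty. Moreover, for any two moves, equal or not, the own part of one violates the demand of the other. For two regular moves, this holds because $u\in N(u')$ or $u'\in N(u)$. For a regular and a reserve move, it holds because $D$ meets $N(u)$. For reserve moves $t\le t'$, the second demands a $0$ at position $t$. A move of price $p$ has an own part of width at most $M+p$ and a demand of width at most $1+2p$.

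Each of $n$ players owns $s$ blocks, indexed by $\mathbb Z_s$. A \emph{plan} assigns one move to each index, with total price at most $h$. A player $i$ and a plan define a term as follows. Impose the own parts of the moves on the blocks of $i$. Then, for each $j\ne i$, impose the demand of the move with index $i+j\bmod s$ on the block of player $j$ with that index.

By the observations above, any two such terms conflict. Each index is used by at most $\lceil n/s\rceil$ opponents, so the width is at most
\begin{equation}\label{eq:width}
sM+h+n+2h\lceil n/s\rceil\ \le\ (1+2\eps)n+O_\eps(h).
\end{equation}

\subsection{Few plans suffice (Proof of Theorem~\ref{thm:size})}

A plan \emph{avoids} a set $H$ of a player's variables if none of its positive literals lies in $H$.

\begin{claim}\label{cl:plans}
For large $h$ there is a family of at most $2^{(1+3\eps)h}$ plans such that every $H$ with $|H|\le h$ is avoided by one of them.
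\end{claim}
\begin{proof}
Choose $s$ moves independently. Each is a uniform regular move with probability $1-2^{-r}$, and is the reserve move $t$ with probability $2^{-r-t}$ for $t\ge1$. Discard the outcome if it is not a plan.

Fix $H$, and consider a block containing $g$ of its elements. We claim that the move in this block avoids $H$ and has price at most $g$ with probability at least $(1-2^{-r})2^{-(1+\eps)g}$. If at most $r$ of the $g$ elements lie in $a$, this follows from Lemma~\ref{lem:tour}. Otherwise the first position $t$ of $b$ outside $H$ satisfies $r+t\le g$, and the reserve move $t$ has probability at least $2^{-g}$.

Since $s\le2h/\eps$, we have $(1-2^{-r})^s\ge2^{-2s2^{-r}}\ge2^{-\eps h}$. Multiplying over the blocks, we obtain a plan avoiding $H$ with probability at least $2^{-(1+2\eps)h}$. Now make $\lfloor2^{(1+3\eps)h}\rfloor$ independent trials. They all fail for $H$ with probability at most $\exp(-2^{\eps h-1})$, and there are only $2^{O_\eps(h^2)}$ sets $H$.
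\end{proof}

Given $k/\delta\le m\le2^{\delta k}$, set
\[
n=\lfloor(1-3\eps)k\rfloor,\qquad h=\lfloor\log(m/k)/(1+3\eps)\rfloor.
\]
If $\delta$ is small enough in terms of $\eps$, then $h$ and $k$ are large, and \eqref{eq:width} is at most $k$ because $h\le\delta k$. Give every player the plans from Claim~\ref{cl:plans}. The result is an unambiguous $k$-DNF with at most $m$ terms, each containing a positive literal. A certificate for the all-zero input must contain more than $h$ variables of every player. Its size is therefore at least $n(h+1)\ge(1-7\eps)k\log(m/k)$. Rescaling $\eps$ completes the proof.

\section{Upper bounds}\label{sec:upper}

We prove Fact~\ref{fact} and the upper bound in Theorem~\ref{thm:const} together. Fix a $0$-input $x$ of an unambiguous $k$-DNF. We grow a set $Q$ of variables, and call a term \emph{live} if it agrees with $x$ on $Q$. A \emph{round} picks a live term and adds its variables to $Q$. When no live term remains, $Q$ is a certificate. We use two observations.
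\begin{enumerate}
\item[(a)] After $j$ rounds, every live term has at least $j$ variables in $Q$. Indeed, a term that survives a round conflicts with the chosen term, and the conflict was outside $Q$ because both were live. So round $j+1$ adds at most $k-j$ variables.
\item[(b)] One round can kill at least half of any given nonempty set $\mathcal L$ of live terms. Indeed, for each pair in $\mathcal L$, a conflicting variable belongs to both terms and its value in $x$ falsifies one of them. So some term kills at least $(|\mathcal L|-1)/2$ others, as well as itself.
\end{enumerate}
By (a), $W(k)\le k(k+1)/2$. By (b), at most $k$ terms remain after $\lceil\log(m/k)\rceil$ rounds, and one variable for each of them finishes the certificate. This proves Fact~\ref{fact}.

Now let $p=0.22$, and call a term \emph{close} if $x$ falsifies at most $pk$ of its literals. If each bit of $x$ is flipped independently with probability $p$, a close term becomes true with probability at least $p^{pk}(1-p)^{(1-p)k}\ge2^{-0.77k}$. These events are disjoint, so there are at most $2^{0.77k}$ close terms. By (b) we can kill them in the first $0.77k+1$ rounds. Every other term has fewer than $0.78k$ literals satisfied by $x$, so by (a) it is dead after $\lceil0.78k\rceil$ rounds in total. Hence
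\[
|Q|\ \le\ \sum_{0\le j\le0.78k}(k-j)\ =\ \tfrac12(1-p^2)k^2+O(k)\ \le\ 0.48k^2+O(k).
\]

\section{Application: clique vs.\ independent set}

\begin{proof}[Proof of Corollary~\ref{cor:dt}]
The acceptance probability of a randomised decision tree of depth $w$ is a nonnegative combination of conjunctions of width at most $w$. If $w\le\corr_{1/4}(f)$ and the tree computes $\neg f$ with threshold $\alpha$, then \eqref{eq:corr} gives $\alpha/2\ge3\alpha/4$, a contradiction. Now apply Theorem~\ref{thm:corr}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cc}]
We use the lifting theorem of G\"o\"os, Lovett, Meka, Watson and Zuckerman~\cite{GLMWZ16} in the following form. Let $g$ be the inner product modulo $2$ of two $b$-bit strings, where $b$ is a sufficiently large constant times $\log N$. Then every $N$-bit function $\phi$ satisfies $\SBPcc(\phi\circ g^N)\ge\Omega(\SBPdt(\phi))$.

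Let $f$ be the function of Theorem~\ref{thm:corr} with $\eps=1/4$, and let $F=f\circ g^N$. Then $b=O(\log k)$ and $\SBPcc(\neg F)\ge\Omega(k^2/\log k)$. For each term of $f$, fix both parties' inputs to the gadgets it reads in all ways that satisfy it. This partitions $F^{-1}(1)$ into at most $n=2^{(2b+1)k}$ rectangles.

Following~\cite{Yan91}, take these rectangles as the vertices of $G$, join two if they share a row, and add isolated vertices to reach $n$. The rectangles meeting a given row form a clique, and those meeting a given column form an independent set. The two sets intersect exactly when $F=1$ at that entry. So $\SBPcc(\neg\CIS_G)\ge\SBPcc(\neg F)\ge\tilde\Omega(\log^2n)$.
\end{proof}

\end{document}
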